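\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathcal{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\Up}{Up}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Counting regular and idempotent relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical expressions for the numbers of regular elements and of idempotents in the semigroup of binary relations on $n$ points are sums over all partial orders on at most $n$ points. We determine both numbers asymptotically. Among the regular relations, whose lattices of unions of rows are distributive by Zarecki\u{\i}'s theorem, all but a proportion $(3/4)^{n+o(n)}$ have a Boolean lattice, and the rank follows a discrete Gaussian law centred at $\frac n2+\frac14\log_2\frac n2$. We also count the regular relations between two sets, uniformly in their sizes. The number of idempotent relations is asymptotic to an explicit constant, depending on the parity of $n$, times $n^{-1/2}2^{n^2/4+2n}$. Almost all idempotents belong to one of two families, which have limiting probabilities $2/3$ and $1/3$.
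\end{abstract}

\section{Introduction}

The binary relations on $[n]=\{1,\dots,n\}$ form a semigroup under composition, which is also the multiplicative semigroup of $n\times n$ Boolean matrices \cite{Kim1982,Plemmons1970}. A relation $\eps$ is \emph{idempotent} if $\eps\circ\eps=\eps$, and a relation $\phi$ is \emph{regular} if $\phi\circ\psi\circ\phi=\phi$ for some relation $\psi$. Idempotents correspond bijectively to maximal subgroups, while regular relations are the Boolean matrices that possess a generalized inverse.

Both classes have good structural descriptions. Schein \cite{Schein1970} showed how to obtain every idempotent from a preorder by deleting loops. For a relation $\phi\subseteq X\times Y$, call $\phi(x)=\{y\mid x\phi y\}$ a \emph{row} of $\phi$, and let $L(\phi)$ be the lattice of all unions of rows, including the empty union. Zarecki\u{\i} \cite{Zareckii1963} proved the following criterion (see \cite{Lai2018} for a categorical proof for arbitrary sets $X$ and $Y$):

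\begin{thm} \label{Zareckii}
A relation $\phi$ between finite sets is regular exactly when the lattice $L(\phi)$ is distributive.
\end{thm}

The problem of finding the number $R_n$ of regular relations and the number $E_n$ of idempotent relations on $[n]$ dates from the early 1970s. Butler \cite{Butler1972} and Butler and Markowsky \cite{ButlerMarkowsky1972} studied $E_n$, and Brandon, Butler, Hardy and Markowsky \cite{Brandon1972} computed the sizes of the $\mathcal D$-classes, from which $R_n$ is obtained by summation. The resulting expressions run over all partial orders on at most $n$ points, so they yield numerical values only for small $n$; see \cite{OEIS} for $E_n$. For the classical theory of generalized inverses of Boolean matrices, including its enumerative side, we refer to \cite{KimRoush1978,Kim1982}.

For several neighbouring classes of relations the asymptotic problem has been solved. Kleitman and Rothschild \cite{Kleitman1975} determined the number $p_n$ of partial orders on $[n]$ up to a factor $1+o(1)$, and their error term was sharpened in \cite{Brightwell1996} and, very recently, in \cite{Expansion2026}. The number of preorders is asymptotic to $p_n$ \cite{Erne1974}, and that of transitive relations to $2^np_n$ \cite{Klaska1997}. For idempotents these results give only $p_n\leq E_n\leq(1+o(1))2^np_n$. We claim no novelty for the leading exponents $n^2/2$ and $n^2/4$ of $R_n$ and $E_n$, but to our knowledge an asymptotic formula was not available for either number. The purpose of this paper is to supply both.

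Section \ref{Posets} relates the one-point extensions of a poset to the number of larger posets, and Section \ref{Presentations} turns Theorem \ref{Zareckii} into an exact count. In Section \ref{Boolean} we prove that $L(\phi)$ is a Boolean lattice for all but an exponentially small proportion of the regular relations between two finite sets, whatever the ratio of their sizes (see Theorem \ref{regular_Boolean}). For sets of equal size, this leads in Section \ref{Square} to the formula
\begin{equation} \label{R_intro}
R_n\sim\frac{2}{\sqrt{\pi n}}\Big(\frac{8n}{e}\Big)^{n/2}2^{\,n^2/2+2\lambda^2}\sum_{m\in\bbZ}4^{-(m-n/2-\lambda)^2},\qquad\lambda=\frac14\log_2\frac n2
\end{equation}
(see Theorem \ref{regular_square}). The terms of the series describe the distribution of the rank.

Idempotents behave quite differently, since a typical one is a three-layer order with some of its loops removed. In Section \ref{Idempotents} we prove
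\begin{equation} \label{E_intro}
E_n\sim 3\sqrt{\frac{2}{\pi n}}\;2^{\,n^2/4+2n}\sum_{m\in\bbZ}2^{-(m-n/2)^2}
\end{equation}
(see Theorem \ref{idempotent_count}). The series equals $2.128936\ldots$ for even $n$ and $2.128931\ldots$ for odd $n$. The factor $3$ arises as $2+1$: the missing loops lie in the two outer layers with limiting probability $2/3$, and in the middle layer with limiting probability $1/3$.

Apart from Theorem \ref{Zareckii} and standard textbook facts, the only result that we use without proof is the three-layer theorem for partial orders, stated as Theorem \ref{KR} below.

\section{Partial orders and their one-point extensions} \label{Posets}

All logarithms have base $2$, and $(a)_m=a(a-1)\cdots(a-m+1)$. A quantity is \emph{exponentially small} if it is $O(2^{-\gamma n})$ for some constant $\gamma>0$. We write $\CP_n$ for the set of partial orders on $[n]$, so that $p_n=|\CP_n|$.

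A \emph{layering} of $P\in\CP_n$ is an ordered partition $(X_1,X_2,X_3)$ of $[n]$, with empty parts allowed, such that
\begin{itemize}
\item if $x\in X_i$, $y\in X_j$ and $x<y$ in $P$, then $i<j$;
\item every element of $X_1$ is below every element of $X_3$.
\end{itemize}
The orders with a given layering correspond bijectively to the bipartite graphs between $X_2$ and $X_1\cup X_3$, the edges being the comparable pairs. Thus the number of pairs consisting of an order on $[n]$ and a layering of it is
\begin{equation} \label{F_def}
F_n=\sum_{m=0}^n\binom nm2^{n-m}\,2^{m(n-m)}.
\end{equation}

The following theorem is due to Kleitman and Rothschild \cite{Kleitman1975} with a weaker error term. The exponential error term is due to Brightwell, Pr\"omel and Steger; see also \cite{Expansion2026} for its precise order.

\begin{thm} \label{KR} {\rm(See \cite{Brightwell1996}.)}
There is a constant $\delta>0$ such that the number of orders in $\CP_n$ that admit no layering is $O(2^{-\delta n}p_n)$.
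\end{thm}

In particular $p_n=O(F_n)$. Since $F_n\leq 3^n2^{n^2/4}$, we may fix a constant $K>0$ with
\begin{equation} \label{p_bound}
p_n\leq 2^{n^2/4+Kn}\quad\text{for all }n\geq0.
\end{equation}
Only this consequence, which is already contained in \cite{Kleitman1975}, is needed for regular relations.

For a finite poset $P$, let $\Down P$ and $\Up P$ be its lattices of down sets and of up sets. Their common cardinality $d(P)$ is also the number of antichains of $P$, the empty one included. An \emph{extension} of $P$ is a pair $(D,U)\in\Down P\times\Up P$ such that every element of $D$ is strictly below every element of $U$. Extensions describe the ways of adjoining one new point to $P$, and we denote their number by $c(P)$. For $P\in\CP_m$ we have
\begin{equation} \label{dc_bound}
m<d(P)\leq2^m\quad\text{and}\quad d(P)\leq c(P)\leq2^{m+1}.
\end{equation}
To see the last inequality, consider the set formed by the maximal elements of $D$ and the minimal elements of $U$. If this set is not an antichain, it determines $(D,U)$. If it is an antichain, then $D$ or $U$ is empty, and there are at most two possibilities.

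A subset of a poset is \emph{independent} if none of its elements covers another in that poset; that is, if it is an independent set of the cover graph.

\begin{lem} \label{free_extension}
For all integers $m,k\geq0$, the sum $\sum_{P\in\CP_m}c(P)^k$ is the number of orders on $[m+k]$ in which $\{m+1,\dots,m+k\}$ is independent. In particular it is at most $p_{m+k}$.
\end{lem}

\begin{proof}
Call the points of $[m]$ old and the others new. Given $P\in\CP_m$ and an extension $(D_x,U_x)$ for each new point $x$, put $x$ above the elements of $D_x$ and below those of $U_x$. For new points $x,y$, put $x<y$ precisely when $U_x\cap D_y\neq\varnothing$. The resulting relation is irreflexive, since $D_x\cap U_x=\varnothing$. It is transitive, since every comparison between new points passes through an old point, and $p<x<q$ with $p,q$ old implies $p<q$ in $P$. By construction the new points are independent.

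Conversely, suppose that the new points are independent and that $x<y$ are new. The second element of a saturated chain from $x$ to $y$ is then old. So the order arises from the construction, and it does so in a unique way.
\end{proof}

\begin{prop} \label{moment_bounds}
Let $m,k,j\geq0$ be integers.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\sum_{P\in\CP_m}c(P)^k\leq2^{(m+k)^2/4+K(m+k)}$.
\item If $k\geq m$, then $\sum_{P\in\CP_m}c(P)^k\leq2^{mk+(K+1)(m+k)}$.
\item At most $2^{(j+2K)m}$ orders $P\in\CP_m$ satisfy $d(P)\geq2^{m-j}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows from Lemma \ref{free_extension} and \eqref{p_bound}.

(2) By \eqref{dc_bound} and (1),
$$\sum_{P\in\CP_m}c(P)^k\leq2^{(m+1)(k-m)}\sum_{P\in\CP_m}c(P)^m\leq2^{(m+1)(k-m)+m^2+2Km}\leq2^{mk+(K+1)(m+k)}.$$

(3) For $j>m/2$ this follows from \eqref{p_bound}. Otherwise apply (1) with $k=m-2j$. Each of the orders in question contributes at least $2^{(m-j)k}$ to the sum, so their number is at most
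$$2^{(m-j)^2+2Km-(m-j)(m-2j)}=2^{j(m-j)+2Km}\leq 2^{(j+2K)m},$$
as claimed.
\end{proof}

\section{Presentations of regular relations} \label{Presentations}

The exact formula of this section is essentially classical; compare \cite{Brandon1972,Markowsky1972,Plemmons1970}. We prove it in the form that will be used.

The \emph{rank} of a regular relation $\phi$ is the number of join-irreducible elements of $L(\phi)$. For a finite poset $P$, a \emph{$P$-presentation} of a relation $\phi\subseteq X\times Y$ between finite sets is a pair of maps
$$\alpha:X\longrightarrow\Down P,\qquad\beta:Y\longrightarrow\Up P$$
such that every principal down set $\da p$ is a value of $\alpha$, every principal up set $\ua p$ is a value of $\beta$, and
$$x\phi y\iff\alpha(x)\cap\beta(y)\neq\varnothing.$$

\begin{prop} \label{presentation_iso}
The $P$-presentations of $\phi$ are in bijection with the lattice isomorphisms $\Down P\longrightarrow L(\phi)$.
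\end{prop}

\begin{proof}
Given a presentation, define
\begin{equation} \label{theta_def}
\theta(D)=\{y\in Y\mid D\cap\beta(y)\neq\varnothing\}.
\end{equation}
The map $\theta$ preserves unions. It is an order embedding, because $p\in D$ exactly when $D$ meets $\ua p$. Since $\theta(\alpha(x))=\phi(x)$ and every down set is a union of values of $\alpha$, its image is $L(\phi)$. The presentation is recovered from $\theta$ by
\begin{equation} \label{alpha_beta}
\alpha(x)=\theta^{-1}(\phi(x)),\qquad\beta(y)=\{p\in P\mid y\in\theta(\da p)\}.
\end{equation}

Conversely, let $\theta$ be an isomorphism, and define $\alpha$ and $\beta$ by \eqref{alpha_beta}. Joins are unions in both lattices, so \eqref{theta_def} holds, and hence $x\phi y$ exactly when $\alpha(x)$ meets $\beta(y)$. Each $\theta(\da p)$ is join-irreducible, and is therefore a row; thus $\da p$ is a value of $\alpha$. Finally, since $\da p\not\subseteq P\setminus\ua p$, there is an element $y\in\theta(\da p)\setminus\theta(P\setminus\ua p)$. Then $p\in\beta(y)\subseteq\ua p$, so $\beta(y)=\ua p$.
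\end{proof}

For $0\leq m\leq a$ and $d>m$, let
$$\sigma(a,m,d)=\sum_{j=0}^m(-1)^j\binom mj(d-j)^a.$$
This is the number of maps from $[a]$ to a $d$-element set that take each of $m$ prescribed values. Write $R(a,b)$ for the number of regular relations from $[a]$ to $[b]$, and $B(a,b)$ for the number of those whose lattice is Boolean. A superscript $(m)$ restricts either count to relations of rank $m$. The rank is at most $\min(a,b)$, since a presentation has to take $m$ distinct values on each side.

\begin{cor} \label{exact}
For $0\leq m\leq\min(a,b)$,
$$R^{(m)}(a,b)=\frac1{m!}\sum_{P\in\CP_m}\sigma(a,m,d(P))\,\sigma(b,m,d(P)),\qquad
B^{(m)}(a,b)=\frac{\sigma(a,m,2^m)\,\sigma(b,m,2^m)}{m!}.$$
\end{cor}

\begin{proof}
By Theorem \ref{Zareckii} and Proposition \ref{presentation_iso}, a relation with a $P$-presentation, $P\in\CP_m$, is regular of rank $m$. Conversely, let $\phi$ be regular of rank $m$. By Birkhoff's representation theorem for finite distributive lattices, the pairs consisting of $P\in\CP_m$ and an isomorphism $\Down P\longrightarrow L(\phi)$ correspond to the $m!$ ways of numbering the join-irreducible elements of $L(\phi)$. This gives the first formula. For the second, $\Down P$ is Boolean exactly when $P$ is an antichain.
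\end{proof}

\begin{exmp}
For $a=b=3$, the ranks $0,1,2,3$ contribute $1$, $7^2$, $(18^2+2\cdot12^2)/2$ and $19\cdot6^2/6$, respectively. Hence $R_3=1+49+306+114=470$.
\end{exmp}

\begin{lem} \label{sigma_bounds}
If $0\leq m\leq a$ and $m<d\leq d'$, then
$$(a)_m(d-m)^{a-m}\leq\sigma(a,m,d)\leq(a)_m\,d^{\,a-m}\quad\text{and}\quad\sigma(a,m,d)\leq\Big(\frac d{d'}\Big)^{a-m}\sigma(a,m,d').$$
\end{lem}

\begin{proof}
Choose the first position at which each prescribed value occurs; this can be done in $(a)_m$ ways. Each of the other $a-m$ positions then has $d-i$ admissible values, where $i\in\{0,\dots,m\}$ is the number of chosen positions after it. All three inequalities follow, the last because $d-i\leq(d/d')(d'-i)$.
\end{proof}

\section{Almost every regular relation has a Boolean lattice} \label{Boolean}

The aim of this section is to prove:

\begin{thm} \label{regular_Boolean}
As $N=a+b\to\infty$, uniformly in $a$ and $b$,
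$$B(a,b)\leq R(a,b)\leq\Big(1+(3/4)^{N/2-o(N)}\Big)B(a,b).$$
In particular,
$$R(a,b)\sim\sum_{m=0}^{\min(a,b)}\frac{\sigma(a,m,2^m)\,\sigma(b,m,2^m)}{m!}.$$
\end{thm}

By Corollary \ref{exact} and Lemma \ref{sigma_bounds},
\begin{equation} \label{R_vs_B}
R^{(m)}(a,b)\leq Z(m,N-2m)\,B^{(m)}(a,b),\quad\text{where}\quad Z(m,s):=\sum_{P\in\CP_m}\Big(\frac{d(P)}{2^m}\Big)^s.
\end{equation}
The antichain contributes $1$ to $Z(m,s)$. We first show that, for large enough exponents $s$, it outweighs all the other orders together.

\begin{prop} \label{high_moments}
As $s\to\infty$, uniformly for $0\leq m\leq4s/7$,
$$Z(m,s)\leq1+(3/4)^s\,2^{o(s)}.$$
\end{prop}

\begin{proof}
Fix an integer $J$ with $3J\geq8K+11$.

{\bf Step 1.} The orders with $d(P)<2^{m-J}$ contribute $O(2^{-s})$. Each of them satisfies $2^{m-j-1}\leq d(P)<2^{m-j}$ for some integer $j\geq J$. By Proposition \ref{moment_bounds}(3), their total contribution is at most
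$$\sum_{j\geq J}2^{(j+1+2K)m-js}\leq\sum_{j\geq J}2^{-(3j-4-8K)s/7}=O(2^{-s}).$$

{\bf Step 2.} If $d(P)\geq2^{m-J}$, then $P$ has an antichain that omits at most $3J$ points. Choose an antichain $A$ of maximum size, and put $V=P\setminus A$ and $k=|V|$. For $S\subseteq V$, let $\partial S$ be the set of elements of $A$ that are comparable with some element of $S$. If $S$ is an antichain, then so is $S\cup(A\setminus\partial S)$, whence $|\partial S|\geq|S|$. Sorting the antichains of $P$ by their intersection with $V$, we obtain
\begin{equation} \label{d_formula}
d(P)=2^{m-k}\sum_{\substack{S\subseteq V\\ S\text{ an antichain}}}2^{-|\partial S|}\leq2^{m-k}(3/2)^k=(3/4)^k\,2^m.
\end{equation}
Therefore $k\leq J/\log(4/3)\leq3J$.

{\bf Step 3.} The orders of Step 2 with $k\geq1$ contribute at most $(3/4)^s2^{o(s)}$. Call $x\in V$ \emph{heavy} if $|\partial\{x\}|\geq\sqrt s$, and let $h$ be the number of heavy points. In \eqref{d_formula}, a set $S$ containing a heavy point contributes at most $2^{-\sqrt s}$ to the sum. Hence
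$$\frac{d(P)}{2^m}\leq2^{-k}\Big((3/2)^{k-h}+2^{k-\sqrt s}\Big)\leq2^{-h}(3/4)^{k-h}\big(1+2^{3J-\sqrt s}\big),$$
and the $s$-th power of the last factor is $O(1)$.

We now count the orders with given $k$ and $h$. There are at most $(2m)^kp_k=2^{o(s)}$ ways to choose $V$, its heavy points and the order on $V$. Since $A$ is an antichain, each $x\in V$ lies either above all of $\partial\{x\}$ or below all of it. The position of $x$ relative to $A$ can therefore be chosen in at most $2^{m+1}$ ways if $x$ is heavy, and in at most $2(m+1)^{\sqrt s}=2^{o(s)}$ ways otherwise. So there are at most $2^{hm+o(s)}$ such orders, and they contribute at most
$$2^{o(s)}\,2^{h(m-s)}(3/4)^{(k-h)s}\leq2^{o(s)}(3/4)^{ks},$$
because $2^{m-s}\leq2^{-3s/7}\leq(3/4)^s$. Summing over the boundedly many pairs $(k,h)$ with $k\geq1$ proves the claim.

The only order not yet counted has $k=0$, and it is the antichain.
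\end{proof}

\begin{proof}[Proof of Theorem \ref{regular_Boolean}]
The lower bound is clear. For the upper bound, write $s=N-2m$ and distinguish two ranges of the rank.

Suppose first that $m\leq N/4+N^{2/3}$. Then $N/2-2N^{2/3}\leq s\leq N$, and $m\leq4s/7$ when $N$ is large. By \eqref{R_vs_B} and Proposition \ref{high_moments},
$$R^{(m)}(a,b)\leq\Big(1+(3/4)^{N/2-o(N)}\Big)B^{(m)}(a,b),$$
uniformly in this range.

Suppose next that $N/4+N^{2/3}<m\leq\min(a,b)$. By Corollary \ref{exact}, Lemma \ref{sigma_bounds} and \eqref{dc_bound},
$$R^{(m)}(a,b)\leq N^{2m}\sum_{P\in\CP_m}c(P)^s.$$
If $s\geq m$, we use Proposition \ref{moment_bounds}(2) together with
$$ms=N^2/8-2(m-N/4)^2\leq N^2/8-2N^{4/3}.$$
If $s<m$, then $m+s<2N/3$, and we use Proposition \ref{moment_bounds}(1) together with $(m+s)^2/4\leq N^2/9$. In both cases, for large $N$,
$$R^{(m)}(a,b)\leq2^{N^2/8-2N^{4/3}+O(N\log N)}.$$
On the other hand, if the second range is non-empty, then $r=\lfloor N/4\rfloor\leq\min(a,b)$, and Lemma \ref{sigma_bounds} gives
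$$B(a,b)\geq B^{(r)}(a,b)\geq(2^r-r)^{N-2r}\geq2^{N^2/8-O(N)}.$$
Thus the whole second range contributes at most $2^{-N^{4/3}}B(a,b)$ for large $N$, and the theorem follows.
\end{proof}

\section{When the two sets have the same size} \label{Square}

We now evaluate the sum in Theorem \ref{regular_Boolean} for $a=b=n$, and show that the exponential rate of its error term cannot be improved. Put
$$\nu=\frac n2,\qquad\lambda=\frac14\log\nu,\qquad\Theta_n=\sum_{m\in\bbZ}4^{-(m-\nu-\lambda)^2}.$$
The numbers $\Theta_n$ lie between two positive constants.

\begin{thm} \label{regular_square}
The number of regular relations on $[n]$ satisfies
$$R_n\sim\frac{2\,\Theta_n}{\sqrt{\pi n}}\Big(\frac{8n}{e}\Big)^{n/2}2^{\,n^2/2+2\lambda^2}.$$
Moreover, if $\phi$ is chosen uniformly among them, then
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\phi$ has rank $m$ with probability $4^{-(m-\nu-\lambda)^2}/\Theta_n+o(1)$, uniformly in $m$;
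\item $L(\phi)$ fails to be Boolean with probability $(3/4)^{n+o(n)}$.
\end{enumerate}
\end{thm}

\begin{proof}
For $0\leq m\leq n$, write $u=m-\nu$ and
$$t_m=\frac{(n)_m^2}{m!}\,4^{m(n-m)}=\frac{n!^2}{(n-m)!^2\,m!}\,2^{n^2/2}\,4^{-u^2}.$$
By Lemma \ref{sigma_bounds},
\begin{equation} \label{B_vs_t}
(1-m2^{-m})^{2n}\,t_m\leq B^{(m)}(n,n)\leq t_m.
\end{equation}
For $m<n$ we have
$$\frac{t_{m+1}}{t_m}=\frac{(n-m)^2}{m+1}\,4^{-2u-1}.$$
This ratio is at most $1/n$ if $u\geq\log n$, and at least $n$ if $u\leq-\log n-1$. Hence the terms with $|u|>2\log n$ form a proportion $o(1)$ of $\sum_mt_m$. For $|u|\leq2\log n$, the two bounds in \eqref{B_vs_t} are asymptotically equal. So Theorem \ref{regular_Boolean} gives $R_n\sim\sum_mt_m$.

By Stirling's formula, $\Gamma(\nu\pm u+1)\sim\Gamma(\nu+1)\nu^{\pm u}$ uniformly for $|u|\leq2\log n$. Since $\nu^u=4^{2\lambda u}$, it follows that
$$t_m\sim\frac{n!^2}{\Gamma(\nu+1)^3}\,2^{n^2/2}\,\nu^u\,4^{-u^2}\sim\frac2{\sqrt{\pi n}}\Big(\frac{8n}e\Big)^{n/2}2^{\,n^2/2+2\lambda^2}\,4^{-(u-\lambda)^2}$$
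uniformly in that range. The terms of $\Theta_n$ with $|u|>2\log n$ have sum $o(1)$. This proves the formula for $R_n$, as well as (1).

The upper bound in (2) is Theorem \ref{regular_Boolean}. For the lower bound, let $P\in\CP_m$ have exactly one comparable pair of distinct elements, so that $d(P)=\frac34\cdot2^m$. If $|u|\leq2\log n$, then by Corollary \ref{exact} and Lemma \ref{sigma_bounds},
$$R^{(m)}(n,n)-B^{(m)}(n,n)\geq\big(3/4-m2^{-m}\big)^{2(n-m)}t_m=(3/4)^{n+O(\log n)}\,t_m.$$
Summing over these $m$ completes the proof.
\end{proof}

\section{Almost every idempotent relation has three layers} \label{Idempotents}

We begin with Schein's description of idempotents. Recall that the classes of mutually related points of a preorder form a poset.

\begin{prop} \label{Schein} {\rm(See \cite{Schein1970}.)}
The idempotent relations on $[n]$ correspond bijectively to the pairs $(Q,M)$ in which $Q$ is a preorder on $[n]$ and $M$ is a set of points whose classes are singletons and form an independent set in the poset of classes. The idempotent is obtained from $Q$ by deleting the loops at the points of $M$.
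\end{prop}

\begin{proof}
Let $\eps$ be transitive, let $Q$ be its reflexive closure, and let $M$ be the set of its points without loops. Then $Q$ is a preorder in which the points of $M$ have singleton classes, and every such pair comes from a unique transitive relation. The remaining condition $\eps\subseteq\eps\circ\eps$ fails exactly when there are $x,y\in M$ with $x\,\eps\,y$ and with no point strictly between them.
\end{proof}

Let $i(P)$ be the number of independent subsets of a poset $P$. The number of antisymmetric idempotents on $[n]$ is then
$$e_n=\sum_{P\in\CP_n}i(P).$$
If $P$ is a typical order with layering $(X_1,X_2,X_3)$, both $X_2$ and $X_1\cup X_3$ are independent. Accordingly, we modify \eqref{F_def} and put
\begin{equation} \label{G_def}
G_n=\sum_{m=0}^n\binom nm2^{n-m}\,2^{m(n-m)}\big(2^m+2^{n-m}\big).
\end{equation}

\begin{thm} \label{idempotent_count}
The difference $E_n/G_n-1$ is exponentially small, and
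$$E_n\sim3\sqrt{\frac2{\pi n}}\;2^{\,n^2/4+2n}\sum_{m\in\bbZ}2^{-(m-n/2)^2}.$$
Apart from an exponentially small proportion, the idempotents on $[n]$ are obtained from a partial order with a layering by deleting the loops on a set $M$ such that either
\begin{enumerate}[label={\rm(\roman*)}]
\item every point of $M$ is minimal or maximal, or
\item no point of $M$ is minimal or maximal.
\end{enumerate}
The limiting probabilities of {\rm(i)} and {\rm(ii)} are $2/3$ and $1/3$, respectively.
\end{thm}

Theorem \ref{KR} does not by itself allow us to discard the orders without a layering: the weight $i(P)$ is typically about $2^{n/2}$, but it can be as large as $2^n$. The next two results show that orders of large weight are extremely rare. The first is a standard container argument in the manner of Kleitman and Winston \cite{KleitmanWinston1982} and Sapozhenko \cite{Sapozhenko2001}.

\begin{lem} \label{container}
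A graph with $n\geq1$ vertices and $I$ independent sets has an induced subgraph with at least $\log I-\sqrt n\log(n+1)$ vertices in which every degree is less than $\sqrt n$.
\end{lem}

\begin{proof}
For a set $S$ of vertices, let $N(S)$ be the set of all neighbours of its members. Let $W(S)$ consist of those vertices outside $N(S)$ that have fewer than $\sqrt n$ neighbours outside $N(S)$. In the subgraph induced on $W(S)$, every degree is less than $\sqrt n$.

Given an independent set $M$, start with $S=\varnothing$. As long as some vertex of $M$ has at least $\sqrt n$ neighbours outside $N(S)$, add it to $S$. The process stops with $|S|\leq\sqrt n$, and then $M\subseteq W(S)$ because $M$ is disjoint from $N(S)$. Hence
$$I\leq(n+1)^{\sqrt n}\max_S2^{|W(S)|},$$
which is the assertion.
\end{proof}

\begin{prop} \label{large_weight}
For each fixed $\eta>0$, the number of $P\in\CP_n$ with $i(P)\geq2^{(1/2+\eta)n}$ is at most
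$$2^{(1/4-\eta^2+o(1))n^2}.$$
\end{prop}

\begin{proof}
Apply Lemma \ref{container} to the cover graph of $P$. It yields a set $W$ of size $k\geq(1/2+\eta-o(1))n$ in which each point covers fewer than $\sqrt n$ points of $W$. A finite order is determined by any set of its comparisons that contains all covers. So $P$ is determined by
\begin{itemize}
\item the set $W$ and the covers between points of $W$;
\item the order $P'$ induced on $[n]\setminus W$, together with the extension of $P'$ defined by each point of $W$.
\end{itemize}
There are at most $2^n(n+1)^{n\sqrt n}=2^{o(n^2)}$ choices for the first item. For large $n$ we have $k\geq n-k$, so Proposition \ref{moment_bounds}(2) leaves at most $2^{k(n-k)+O(n)}$ choices for the second. Finally, $k(n-k)\leq(1/4-\eta^2+o(1))n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{idempotent_count}]
{\bf Step 1.} We evaluate $G_n$. With $u=m-n/2$, Equation \eqref{G_def} reads
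\begin{equation} \label{G_split}
G_n=2^{n^2/4+n}\sum_{m=0}^n\binom nm\Big(2^{-u^2}+2\cdot2^{-(u+1)^2}\Big),
\end{equation}
where the first summand comes from $2^m$ and the second from $2^{n-m}$. The ratio $\binom nm/\binom n{\lfloor n/2\rfloor}$ is at most $1$, and it tends to $1$ for fixed $u$. Applying dominated convergence to even and odd $n$ separately, we obtain
\begin{equation} \label{G_asymptotic}
G_n\sim3\sqrt{\frac2{\pi n}}\;2^{\,n^2/4+2n}\sum_{m\in\bbZ}2^{-(m-n/2)^2}.
\end{equation}
In the limit, the two summands in \eqref{G_split} account for $1/3$ and $2/3$ of the total.

{\bf Step 2.} The orders without a layering contribute an exponentially small multiple of $G_n$ to $e_n$. Let $\delta$ be as in Theorem \ref{KR}. Since $p_n=O(F_n)$ and $G_n\geq2^{n/2}F_n$, those with $i(P)<2^{(1+\delta)n/2}$ contribute
$$O\big(2^{-\delta n}p_n\,2^{(1+\delta)n/2}\big)=O\big(2^{-\delta n/2}G_n\big).$$
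By Proposition \ref{large_weight} and the bound $i(P)\leq2^n$, the others contribute at most $2^{(1-\delta^2+o(1))n^2/4}$. This is negligible by \eqref{G_asymptotic}.

{\bf Step 3.} The orders with a layering contribute at most $\big(1+(3/4)^{n/2-o(n)}\big)G_n$. Fix a partition $(X_1,X_2,X_3)$ with $|X_2|=m$, and choose $P$ uniformly among the orders with this layering. The comparable pairs between $X_2$ and $X_1\cup X_3$ form a uniformly random bipartite graph, all of whose edges are covers. So the expected value of $i(P)$ is at most
$$\sum_{j,l\geq0}\binom mj\binom{n-m}l2^{-jl}.$$
The terms with $j=0$ or $l=0$ add up to $2^m+2^{n-m}-1$. Those with $1\leq j\leq\sqrt n$ add up to
$$\sum_{1\leq j\leq\sqrt n}\binom mj(1+2^{-j})^{n-m}\leq2^{o(n)}(3/2)^{n-m},$$
and likewise those with $1\leq l\leq\sqrt n$ add up to at most $2^{o(n)}(3/2)^m$. Those with $j,l>\sqrt n$ add up to at most $2^n2^{-n}=1$. Since $\max(m,n-m)\geq n/2$, the expected value is at most
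$$\big(2^m+2^{n-m}\big)\big(1+(3/4)^{n/2-o(n)}\big),$$
uniformly in $m$. Multiplying by $2^{m(n-m)}$ and summing over all partitions proves the claim.

{\bf Step 4.} We prove a matching lower bound. Call a layering of an order \emph{good} if
\begin{itemize}
\item all three layers are non-empty;
\item each point of $X_2$ has a point of $X_1$ below it and a point of $X_3$ above it;
\item between any point of $X_1$ and any point of $X_3$ there is a point of $X_2$.
\end{itemize}
In a good layering, $X_1$ is the set of minimal points and $X_3$ is the set of maximal points. Thus an order has at most one good layering. Moreover, all subsets of $X_2$ and all subsets of $X_1\cup X_3$ are then independent, which gives $2^m+2^{n-m}-1$ idempotents when $|X_2|=m$.

Give each pair consisting of an order and a layering the weight $2^m+2^{n-m}$, so that the total weight is $G_n$. The pairs with $|m-n/2|>n/100$ have total weight at most $2^{n^2/4-(n/100)^2+O(n)}$, which is negligible. For any other fixed $m$, the size of $X_1$ has the binomial distribution with parameters $n-m$ and $1/2$, and its mean is at least $0.245n$. The same holds for $X_3$. By Chernoff's bound, all three layers have at least $n/5$ points except with exponentially small probability. For a partition with this property, the layering fails to be good with probability at most
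$$2n\,2^{-n/5}+n^2(3/4)^{n/5}.$$
Hence the good layerings carry all but an exponentially small proportion of the weight. Together with Steps 2 and 3, this shows that $e_n/G_n-1$ is exponentially small. It also shows that the idempotents just constructed make up all but an exponentially small proportion of $e_n$.

{\bf Step 5.} The idempotents that are not antisymmetric are negligible. A partition of $[n]$ into $n-j$ classes is the set of components of a forest with $j$ edges, so there are at most $n^{2j}$ such partitions. By Proposition \ref{Schein},
$$0\leq E_n-e_n\leq\sum_{j=1}^{n-1}n^{2j}e_{n-j}.$$
By \eqref{G_asymptotic} and Step 4, the numbers $e_r\sqrt r\,2^{-r^2/4-2r}$, $r\geq1$, lie between two positive constants. Since $n^2-(n-j)^2\geq jn$, it follows that
$$\frac{E_n-e_n}{e_n}=O\Big(\sqrt n\sum_{j=1}^{n-1}\big(n^22^{-n/4}\big)^j\Big),$$
which is exponentially small.

This proves the two formulas for $E_n$. The idempotents of Step 4 satisfy (i) when $M\subseteq X_1\cup X_3$ and (ii) when $M\subseteq X_2$, and the two cases overlap only for $M=\varnothing$. Their limiting proportions were found in Step 1.
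\end{proof}

\section{Concluding remarks}

Every $\mathcal D$-class of regular relations contains an idempotent, but the two counts are dominated by very different objects:
\begin{itemize}
\item A typical regular relation on $[n]$ is presented by an antichain with about $\frac n2+\frac14\log\frac n2$ points (Theorem \ref{regular_square}).
\item A typical idempotent on $[n]$ is a three-layer order from which loops have been removed either in the outer layers or in the middle layer (Theorem \ref{idempotent_count}).
\end{itemize}

Two related questions are not answered here:
\begin{itemize}
\item Theorem \ref{idempotent_count} counts the maximal subgroups of the semigroup of relations on $[n]$. What is the asymptotic size of their union?
\item Proposition \ref{high_moments} and \eqref{R_vs_B} show that almost every regular relation on $[n]$ of prescribed rank $m\leq8n/15$ has a Boolean lattice. For $m=n$, on the other hand, Corollary \ref{exact} gives the same weight to all orders in $\CP_n$. How does the typical lattice change as the rank moves between these values?
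\end{itemize}

\end{document}
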